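# The optimal class of velocities for the transport equation in generalized Campanato spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chae and Wolf proved that the transport equation is well posed in the generalized Campanato spaces $\mathscr L^s_{q(p,N)}$ for Lipschitz velocities with suitable extra regularity. At the critical index $s=1$ they require a logarithmically weighted summability condition. We replace the Lipschitz bound by a bound on the symmetric gradient, and the weighted sum by a weaker condition of Hardy–Muckenhoupt type. For $s=1$ and $q>1$ the new class contains compactly supported, divergence-free fields that are not Lipschitz. We then prove a converse. For every $s>0$ in our range, the new class is maximal among seminormed spaces of velocities invariant under rigid motions.

## 1. Introduction

We study
$$\partial_tf+v\cdot\nabla f=g\quad\text{in }(0,T)\times\mathbb R^n,\qquad f(0)=f_0,\qquad n\ge2. \tag{T}$$

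### 1.1 The spaces

Let $1\le p,q\le\infty$ and $1/q+1/q'=1$. Write $r_j=2^{-j}$ and $\|f\|_{p,B}=|B|^{-1/p}\|f\|_{L^p(B)}$. Let $\mathcal P_N$ denote the polynomials of degree at most $N$, and put
$$\operatorname{osc}_N(f;x,r)=\inf_{P\in\mathcal P_N}\|f-P\|_{p,B(x,r)},\qquad [f]_s=\sup_x\big\|r_j^{-s}\operatorname{osc}_N(f;x,r_j)\big\|_{\ell^q(j\in\mathbb Z)} .$$
The space $\mathscr L^s_{q(p,N)}$ is defined by $[f]_s<\infty$. We also write
$$\beta_j(f;x)=r_j^{-1}\operatorname{osc}_1(f;x,r_j).$$

Fix a radial mollifier $0\le\varphi\in C_c^\infty(B(0,1))$. The data belong to the space $X$ defined by the following seminorm, which is the one used in [4].

| Range | $\Vert f\Vert_X$ |
|---|---|
| $N=0,\ s<1$ | $[f]_s$ |
| $N=1,\ s=1$ | $[f]_1+\Vert\nabla(f*\varphi)\Vert_\infty$ |
| $N\ge1,\ 1<s<N+1$ | $[f]_s+\Vert\nabla f\Vert_\infty$ |

Throughout, $(s,N)$ lies in one of these ranges. For $s=q=1$, $X$ is the space $\mathscr L^1_{1(p,1)}$. For $s=1$ and $q=\infty$, its bounded elements form the Zygmund class $B^1_{\infty,\infty}$.

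### 1.2 Previous results

Let $\mathcal C$ be the class of vector fields with finite seminorm
$$\|v\|_{\mathcal C}=\|\nabla v\|_\infty+\begin{cases}0,&s<1,\\ [v]_1+\sup_x\|j^{1/q'}\beta_j(v;x)\|_{\ell^q(j\ge1)},&s=1,\\ [v]_s,&s>1.\end{cases}$$
Chae and Wolf [4, Theorems 1.1–1.3] solve (T) in $X$ for $1<p<\infty$ and $v\in L^1(0,T;\mathcal C)$. Their bound is exponential in $\int\|v\|_{\mathcal C}\,dt$. For $s=q=1$ they also give a bound that is exponential only in $\int\|\nabla v\|_\infty dt$ [4, Corollary 1.4].

We follow the numbering of the arXiv version, where Theorem 1.1 is stated for $-n/q<s<0$. We quote the critical hypothesis in the form used in their proof. The printed statement omits an exponent $q$, which only makes it more restrictive.

To my knowledge, these are the best results available in these spaces. The Besov theory [1, Chapter 3] and the recent Besov and Triebel–Lizorkin theory of Zhang and Yan [11, 12] also assume a Lipschitz velocity. The transport theorems of [12] do not cover $B^1_{\infty,q}$ with $q>1$.

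For almost Lipschitz velocities there are estimates with loss of regularity [6]. Estimates without loss are known in BMO and other scale-invariant spaces [5, 8]. They use Reimann's quasiconformal flows [10].

### 1.3 New results

For a continuous vector field $v$ define
$$\sigma(v)=\sup_{x\ne y}\frac{|\langle v(x)-v(y),x-y\rangle|}{|x-y|^2},\qquad H(v)=\sup_x\,\sup_{k\ge1}\,k^{1/q'}\|\beta_j(v;x)\|_{\ell^q(j\ge k)} .$$
Thus $\sigma(v)=\|\operatorname{Sym}\nabla v\|_\infty$, with the operator norm on matrices. Put
$$M(v)=\begin{cases}0,&s<1,\\ [v]_1+H(v),&s=1,\\ [v]_s,&s>1,\end{cases}\qquad\qquad \|v\|_{\mathfrak V}=\sigma(v)+M(v).$$
Let $\mathfrak V$ be the class on which this seminorm is finite. Clearly $\mathcal C\hookrightarrow\mathfrak V$, where $\hookrightarrow$ means inclusion together with an inequality of seminorms.

**Theorem A (sufficiency).** *Let $1\le p,q\le\infty$. Let $v\in L^1(0,T;L^\infty_{loc})$ be continuous in $x$, with $\int_0^T\|v\|_{\mathfrak V}\,dt<\infty$. Let $f_0\in X$, and let $g\in L^1(0,T;L^1_{loc})$ satisfy $\int_0^T\|g\|_Xdt<\infty$. Then (T) has a unique weak solution in $L^\infty(0,T;L^1_{loc})$, and*
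$$\|f(t)\|_X\le C\exp\Big(C\int_0^t\sigma(v)\Big)\Big(1+\int_0^tM(v)\Big)\Big(\|f_0\|_X+\int_0^t\|g\|_X\Big),$$
*where $C=C(n,s,N,p,q)$.*

At $s=1$, both changes of hypothesis are strict improvements. Section 7 gives two compactly supported, divergence-free fields that lie in $\mathfrak V$ for all $q>1$. The first is not Lipschitz. The second is Lipschitz but violates the weighted condition of [4] for every $1<q<\infty$.

The main result is the converse. For an orientation-preserving isometry $\gamma$, write $\gamma_*w=D\gamma\,(w\circ\gamma^{-1})$.

**Definition.** A seminormed linear space $V$ of continuous vector fields is *admissible* if the following hold.

1. Every $\gamma_*$ preserves $V$ and its seminorm.
2. There is $C_0\ge1$ with this property. Every step function $v:[0,1]\to V$ with $\sup_t\|v(t)\|_V\le1$ has a unique global flow, and transport along it satisfies $\|f(1)\|_X\le C_0\|f_0\|_X$ for all $f_0\in X$.

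Theorem A shows that $\mathfrak V$ is admissible.

**Theorem B (necessity).** *Let $s>0$ and $1\le p,q\le\infty$, and let $V$ be admissible. Then $\sigma(w)\le C\|w\|_V$ for all $w\in V$. Moreover:*

1. *If $s<1$, then $V\hookrightarrow\mathfrak V$.*
2. *If $s>1$ and $C_c^\infty\subset V$, then $V\hookrightarrow\mathfrak V$.*
3. *If $s=1$ and $\mathcal C\hookrightarrow V$, then $H(w)\le C\|w\|_V$, so $V\cap\mathscr L^1_{q(p,1)}\subset\mathfrak V$. If in addition $q\in\{1,\infty\}$ or $\mathfrak V\hookrightarrow V$, then $V\hookrightarrow\mathfrak V$.*

*In particular, if $\mathfrak V\hookrightarrow V$, then $V=\mathfrak V$ with equivalent seminorms.*

Thus, among velocities in $\mathscr L^1_{q(p,1)}$, $\mathfrak V$ is the largest admissible extension of the Chae–Wolf class. For $s=q=1$ the two classes coincide as sets, and what is new there is the optimality, the estimate, and the endpoints $p=1,\infty$. We also characterize the bi-Lipschitz changes of variables that act boundedly on the critical spaces (Corollary 3.3).

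Theorem B concerns classes of velocities. It does not assert that each individual field outside $\mathfrak V$ destroys regularity.

**Credit.** It is classical that bounded strain gives a bi-Lipschitz flow, and Theorem A for $s<1$ follows quickly from this. That bounded strain implies the Zygmund condition is known from [10]. The form of $H$ comes from Muckenhoupt's criterion for Hardy's inequality [9]. The uniqueness proof is the DiPerna–Lions argument [7] with a radial kernel, as in [3].

## 2. Preliminaries

Write $B_j=B(0,r_j)$. A *rigid field* is a field $b+\Omega y$ with $\Omega$ skew-symmetric. The seminorms $[\cdot]_s$ and $\|\cdot\|_X$ are invariant under isometries. By Fatou's lemma, they are lower semicontinuous under locally uniform convergence.

### 2.1 Affine approximation

Let $\varphi_r=r^{-n}\varphi(\cdot/r)$, and put
$$A_{x,r}f=\nabla(f*\varphi_r)(x),\qquad P_{x,r}f(y)=(f*\varphi_r)(x)+A_{x,r}f\,(y-x).$$
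The operator $P_{x,r}$ reproduces affine functions, and $\|P_{x,r}f\|_{\infty,B(x,4r)}\le C\|f\|_{1,B(x,r)}$. Subtracting a best affine approximation of $f$ gives
$$\|f-P_{x,r_j}f\|_{p,B(x,r_j)}+\|P_{x,r_{j+1}}f-P_{x,r_j}f\|_{\infty,B(x,r_j)}\le Cr_j\beta_j(f;x). \tag{2.1}$$
In particular, $|A_{x,r_{j+1}}f-A_{x,r_j}f|\le C\beta_j(f;x)$.

Let $Z(f)=\sup_{x,j}\beta_j(f;x)$, and suppose it is finite. The same subtraction gives $\|f*\varphi_{r/2}-f*\varphi_r\|_\infty\le CZ(f)r$, and $|f*\varphi_r-P_{x,r}f|\le CZ(f)r$ on $B(x,2r)$. Summing over scales, we see that $f$ is continuous and
$$\|f-f*\varphi_r\|_\infty+\|f-P_{x,r}f\|_{\infty,B(x,2r)}\le CZ(f)\,r. \tag{2.2}$$
Comparing the slopes at scales $b$ and $R$ then yields
$$|f(y)-f(x)|\le Cb\big(Z(f)\log(2R/b)+|A_{x,R}f|\big),\qquad |y-x|\le b\le R. \tag{2.3}$$

**Lemma 2.1.** *For a continuous vector field $u$,*
$$Z(u)\le C\sigma(u),\qquad |\operatorname{Sym}A_{x,r}u|\le\sigma(u), \tag{2.4}$$
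$$|u(y)-u(x)-(\operatorname{Skew}A_{x,r}u)(y-x)|\le C\sigma(u)r\quad\text{on }B(x,2r). \tag{2.5}$$

*Proof.* By scaling and translation it suffices to bound $\beta_0(u;0)$ when $u(0)=0$. Expand $\langle u(y)-u(e_i),y-e_i\rangle$. For $|y|\le1$ this gives
$$|u_i(y)+\langle u(e_i),y\rangle|\le\sigma(u)\big(|y|^2+1+|y-e_i|^2\big)\le6\sigma(u).$$
So $u$ is within $C\sigma(u)$ of a linear map on the unit ball. The second bound in (2.4) holds because $\sigma(u*\varphi_r)\le\sigma(u)$. Finally, (2.5) follows from (2.2) and (2.4). ∎

Fix a radial $\chi\in C_c^\infty(B_0)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$. Put $\chi_j=\chi(2^j\cdot)$. If $\ell$ is affine and $|\ell|\le\delta r_j$ on $B_j$, then
$$\|\nabla(\chi_j\ell)\|_\infty\le C\delta,\qquad \sup_x\beta_i(\chi_j\ell;x)\le C2^{-|i-j|}\delta . \tag{2.6}$$
For the second bound, use the supremum norm when $i\le j$ and Taylor's formula when $i>j$.

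### 2.2 Flows

Let $v$ be as in Theorem A. Carathéodory's theorem gives local trajectories. Any two trajectories satisfy
$$\Big|\frac d{dt}|x-y|\Big|\le\sigma(v)|x-y|,\qquad \Big|\frac d{dt}|x|\Big|\le|v(t,0)|+\sigma(v)|x|.$$
Hence trajectories are unique and global.

Let $\Phi_{\tau,t}$ send the position at time $t$ to the position at time $\tau$. It is $L$-bi-Lipschitz with $L=\exp\int\sigma(v)$. Unlabelled time integrals are taken over the interval between $t$ and $\tau$. If $\tilde\Phi$ is the flow of a second field $\tilde v$, Gronwall's lemma gives
$$|\Phi_{\tau,t}(x)-\tilde\Phi_{\tau,t}(x)|\le e^{\int\sigma(\tilde v)}\int|v-\tilde v|(\theta,\Phi_{\theta,t}(x))\,d\theta. \tag{2.7}$$

For any $L$-bi-Lipschitz map $\Psi$ and any $\kappa\ge L$, a change of variables gives
$$\|h\circ\Psi\|_{p,B(x,r)}\le\kappa^{2n}\|h\|_{p,B(\Psi(x),\kappa r)}. \tag{2.8}$$

## 3. Changes of variables

We need a weighted Hardy inequality. Let $a_j,b_j\ge0$ for $j\ge1$. Put $S_j=a_1+\dots+a_j$ and $K=\sup_kk^{1/q'}\|b\|_{\ell^q(j\ge k)}$. Then
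$$\|b_jS_j\|_{\ell^q}\le C_qK\|a\|_{\ell^q}. \tag{3.1}$$
This is immediate for $q=1$ and $q=\infty$. Otherwise,
$$\sum_jb_j^qS_j^q=\sum_k(S_k^q-S_{k-1}^q)\sum_{j\ge k}b_j^q\le qK^q\sum_ka_k(S_k/k)^{q-1}.$$
Now apply Hölder's inequality and Hardy's inequality $\|S_k/k\|_{\ell^q}\le q'\|a\|_{\ell^q}$.

**Proposition 3.1.** *If $s=1$ and $\Psi$ is $L$-bi-Lipschitz, then $\|f\circ\Psi\|_X\le CL^C(1+M(\Psi))\|f\|_X$.*

*Proof.* Let $\|f\|_X\le1$. By (2.2), $|f(y)-f(y')|\le C(1+|y-y'|)$. Consequently $\|\nabla((f\circ\Psi)*\varphi)\|_\infty\le CL$, and $|A_{y,r}f|\le C$ for $r\ge1$.

Choose an integer $a\ge0$ with $L\le2^a<2L$, and put $y=\Psi(x)$. Split $f=(f-\ell)+\ell$ with $\ell=P_{y,r_{j-a}}f$. By (2.1) and (2.8),
$$\beta_j(f\circ\Psi;x)\le CL^C\beta_{j-a}(f;y)+|A_{y,r_{j-a}}f|\,\beta_j(\Psi;x).$$
By (2.1) again,
$$|A_{y,r_{j-a}}f|\le C+C\sum_{1\le i\le j}\beta_i(f;y).$$
Take $\ell^q$ norms and apply (3.1). ∎

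For $s>0$, the elements of $X$ are continuous. When $s<1$ this is Campanato's inequality $|f(x)-f(y)|\le C[f]_s|x-y|^s$ from [2].

**Proposition 3.2.** *Let $s>0$. Let $\Psi:\mathbb R^n\to\mathbb R^n$ be continuous, with $\|f\circ\Psi\|_X\le F\|f\|_X$ for all $f\in X$. Then $\operatorname{Lip}\Psi+M(\Psi)\le C(F)$.*

*Proof.* For $s\ge1$, testing with the coordinate functions gives $\|\Psi\|_X\le CF$. This settles the case $s>1$.

Let $s\le1$. Take points with $b=|x-x'|\le\delta=|\Psi(x)-\Psi(x')|$ and $b>0$. Put $f(y)=\delta^s\chi((y-\Psi(x))/\delta)$. Then $\|f\|_X\le C$, $f(\Psi(x))=\delta^s$ and $f(\Psi(x'))=0$.

If $s<1$, Campanato's inequality gives $\delta^s\le CFb^s$. If $s=1$, apply (2.3) to $f\circ\Psi$ with $R=\delta$. Since $|f\circ\Psi|\le\delta$, we get
$$\delta/b\le C\big(F\log(2\delta/b)+1\big).$$
In both cases $\operatorname{Lip}\Psi\le C(F)$.

It remains to bound $H(\Psi)$ when $s=1$. Choose an integer $0\le a\le C(F)$ with $2^a\ge\operatorname{Lip}\Psi$. Fix $x$ and $k\ge1$, put $y_0=\Psi(x)$, and take
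$$f(y)=(y-y_0)_i\sum_{j=1}^k\chi_{j-a-1}(y-y_0).$$
By (2.6), $[f]_1\le Ck^{1/q}$. Also $\|f\|_\infty\le2^{a+1}$. Hence $\|f\|_X\le C(F)k^{1/q}$. On $B(x,r_k)$ we have $f\circ\Psi=k(\Psi-y_0)_i$. Therefore
$$k\,\|\beta_j(\Psi_i;x)\|_{\ell^q(j\ge k)}\le C(F)k^{1/q}.\qquad∎$$

**Corollary 3.3.** *Let $s=1$. Composition with a bi-Lipschitz map $\Psi$ is bounded on $X$ if and only if $[\Psi]_1+H(\Psi)<\infty$.*

## 4. Proof of Theorem A

### 4.1 Existence and uniqueness

Since $|\operatorname{div}v|\le n\sigma(v)$, we may define weak solutions using $v\cdot\nabla f=\operatorname{div}(vf)-f\operatorname{div}v$. Set
$$f(t)=f_0\circ\Phi_{0,t}+\int_0^tg(\tau)\circ\Phi_{\tau,t}\,d\tau. \tag{4.1}$$
For smooth data and the velocity $v*\varphi_\varepsilon$, this formula gives a solution. As $\varepsilon\to0$, the flows converge locally uniformly by (2.7), and the divergences converge in $L^1(0,T;L^1_{loc})$. So (4.1) solves (T) for smooth data. General data follow by approximation in $L^1_{loc}$, because the flow maps are uniformly bi-Lipschitz.

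Now let $f\in L^\infty(0,T;L^1_{loc})$ be a solution with zero data. Then
$$(\partial_t+v\cdot\nabla)(f*\varphi_\varepsilon)(x)=\int K_\varepsilon(x,y)f(y)\,dy,$$
where
$$K_\varepsilon(x,y)=(v(x)-v(y))\cdot\nabla\varphi_\varepsilon(x-y)+\operatorname{div}v(y)\,\varphi_\varepsilon(x-y).$$
We have $\int K_\varepsilon\,dy=0$. Since $\varphi$ is radial, $|K_\varepsilon|\le C\sigma(v)\varepsilon^{-n}\mathbf 1_{|x-y|<\varepsilon}$. By continuity of translations and dominated convergence, the right side of the equation tends to zero in $L^1(0,T;L^1_{loc})$. Integrating along the flow and letting $\varepsilon\to0$ gives $f=0$.

By (4.1) and Minkowski's inequality, it remains to prove
$$\|f\circ\Phi_{\tau,t}\|_X\le CL^C\Big(1+\int M(v)\Big)\|f\|_X,\qquad L=e^{\int\sigma(v)}. \tag{4.2}$$
Fix $t$ and $x$. Write $\Phi_\theta=\Phi_{\theta,t}$ and $x_\theta=\Phi_\theta(x)$. Choose an integer $a$ with $L\le2^a<2L$.

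For $s<1$, (4.2) follows at once from (2.8) with $\kappa=2^a$.

### 4.2 The case $s=1$

Let $\ell_\theta=P_{x_\theta,r_{j-a}}v(\theta)$. By (2.4), the propagator $U(\tau,\theta)$ of the linear system $\dot y=(\nabla\ell_\theta)y$ has norm at most $L$, whatever the size of the skew part of $\nabla\ell_\theta$. Variation of constants gives
$$\Phi_\tau(y)=(\text{an affine function of }y)+\int_t^\tau U(\tau,\theta)\,(v(\theta)-\ell_\theta)(\Phi_\theta(y))\,d\theta .$$
By (2.1) and (2.8),
$$\beta_j(\Phi_\tau;x)\le CL^C\int\beta_{j-a}(v(\theta);x_\theta)\,d\theta .$$
Treating $k>a$ and $k\le a$ separately, we find
$$k^{1/q'}\|\beta_j(v;y)\|_{\ell^q(j\ge k-a)}\le(1+a)M(v)\qquad(k\ge1).$$
Hence $M(\Phi_\tau)\le CL^C\int M(v)$. Proposition 3.1 now gives (4.2).

### 4.3 The case $s>1$

Choose $\psi\in C_c^\infty(B_0)$ with $P*\psi=P$ for all $P\in\mathcal P_N$. For dyadic $r$, write $f^{(r)}=f*\psi_r$. Subtracting local polynomial approximations gives, for $\kappa\ge1$,
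$$\|f-f^{(r)}\|_{p,B(x,\kappa r)}+r^{N+1}\|D^{N+1}f^{(r)}\|_{\infty,B(x,\kappa r)}\le C_\kappa\operatorname{osc}_N(f;x,2\kappa r). \tag{4.3}$$
In the same way,
$$\begin{gathered}\|f-f^{(r)}\|_\infty\le CZ(f)r,\qquad \|D^kf^{(r)}\|_\infty\le C_kZ(f)r^{1-k}\quad(k\ge2),\\ \|D^k(f^{(r/2)}-f^{(r)})\|_\infty\le C_kr^{-k}\min\{Z(f)r,\ [f]_sr^s\}\quad(k\ge0).\end{gathered} \tag{4.4}$$

We claim that if $\int\sigma(v)\le1$, then
$$[f\circ\Phi_\tau]_s\le C\Big([f]_s+\|\nabla f\|_\infty\int[v]_s\Big). \tag{4.5}$$
This implies (4.2). Indeed, split the time interval into at most $1+\log L$ pieces with $\int\sigma(v)\le1$ on each. Then iterate (4.5), using that every intermediate function has Lipschitz constant at most $L\|\nabla f\|_\infty$.

To prove the claim, normalize $\|\nabla f\|_\infty=1$. The dyadic rescaling $h\mapsto\mu^{-1}h(\mu\,\cdot)$, applied to $f$ and $v$, preserves Lipschitz constants and $\sigma$. It multiplies $[\cdot]_s$ by $\mu^{s-1}$. So it suffices to prove $[f\circ\Phi_\tau]_s\le C$ when $[f]_s+\int[v]_s\le1$.

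Fix a dyadic $r$ and put $B=B(x,r)$. Let $Y_\theta$ be the flow of $v^{(r)}$ starting at time $t$. Since $\sigma(v^{(r)})\le C\sigma(v)$, (2.7) and (4.4) give $|Y_\theta-\Phi_\theta|\le Cr$. Both maps therefore send $B$ into $B^\theta=B(x_\theta,\kappa r)$, where $\kappa$ is a fixed power of $2$. Put
$$E(r)=\operatorname{osc}_N(f;x_\tau,2\kappa r)+\int\operatorname{osc}_N(v(\theta);x_\theta,2\kappa r)\,d\theta .$$
By (2.7), (2.8) and (4.3),
$$\|f\circ\Phi_\tau-f^{(r)}\circ Y_\tau\|_{p,B}\le CE(r). \tag{4.6}$$

For $2\le k\le N+1$ let
$$\alpha_k=r^{k-1}\Big(\|D^kf^{(r)}\|_{\infty,B^\tau}+\int\|D^kv^{(r)}(\theta)\|_{\infty,B^\theta}\,d\theta\Big).$$
Let $\Sigma_0=1$. For $m\ge1$, let $\Sigma_m$ be the sum of all products $\alpha_{k_1}\cdots\alpha_{k_i}$ with $\sum_l(k_l-1)=m$.

The time derivative of $D^kY$ equals $\nabla v^{(r)}(Y)D^kY$ plus terms of the form
$$D^iv^{(r)}(Y)[D^{k_1}Y,\dots,D^{k_i}Y],\qquad i\ge2,\quad k_1+\dots+k_i=k.$$
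In the equation for $|D^kY|$, the first term contributes only through $\operatorname{Sym}\nabla v^{(r)}$. By induction, $r^{k-1}|D^kY_\theta|\le C\Sigma_{k-1}$ on $B$. The chain rule then gives
$$r^N|D^{N+1}(f^{(r)}\circ Y_\tau)|\le C\Sigma_N\quad\text{on }B .$$

By (4.3), $\alpha_{N+1}\le CE(r)/r$. By (4.4), $\alpha_k\le C$ for all $r$, and
$$\alpha_k\le Cr^{\min(k-1,\,s-1)}\log(2/r)\qquad(r\le1).$$
A product in $\Sigma_N$ with at least two factors satisfies $\sum_l\min(k_l-1,s-1)>s-1$, because $N>s-1$. Taylor's formula and (4.6) therefore give, for some $\nu>0$,
$$\operatorname{osc}_N(f\circ\Phi_\tau;x,r)\le CE(r)+C\min(r,r^{s+\nu}).$$
Multiply by $r^{-s}$ and take the $\ell^q$ norm over dyadic $r$. This proves (4.5) and completes the proof of Theorem A. ∎

## 5. Necessity: the strain bound and the case $s\neq1$

In Sections 5 and 6, $s>0$ and $V$ is admissible. Constants may depend on $V$.

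Reversing time shows that admissibility bounds composition with both the forward and the backward flow maps. By subdividing and rescaling time, a step function with $\sup_t\|v(t)\|_V\le R$ gives composition operators of norm at most $C_0^{\lceil R\rceil}$.

**Lemma 5.1.** *If $\|w\|_V\le1$, then $\sigma(w)\le C$.*

*Proof.* By Proposition 3.2, there is $L_0>1$ such that every flow map of a step function on $[0,1]$ with values in the unit ball of $V$ is $L_0$-Lipschitz.

Suppose $\sigma(w)>K>0$. After replacing $w$ by $-w$ if necessary, there are points $a,b$ with $\langle w(b)-w(a),b-a\rangle>K|b-a|^2$. Cut the segment $[a,b]$ into pieces of length $\delta$ and one shorter piece. By telescoping and continuity, there is $\delta_0>0$ such that for every $0<\delta\le\delta_0$ the segment contains points $x,y$ with
$$|x-y|=\delta,\qquad\langle w(y)-w(x),y-x\rangle\ge K\delta^2 .$$

Put $\delta_1=\delta_0/L_0$. The flow $\phi_t$ of $w$ satisfies $\phi_t=\mathrm{id}+tw+o(t)$ uniformly on the segment. So for a large integer $m$ and every $\delta\in[\delta_1,\delta_0]$, the pair above satisfies
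$$|\phi_{1/m}(y)-\phi_{1/m}(x)|\ge\delta+\frac{K\delta_1}{2m}.$$

Start with two particles at distance $\delta_1$. On each of $m$ time steps, use a copy $\gamma_*w$, where $\gamma$ carries such a pair to the current positions of the particles. Their distance never exceeds $L_0\delta_1=\delta_0$, so the construction continues until time $1$. It gives $\delta_1(1+K/2)\le L_0\delta_1$. Hence $K\le2L_0$. ∎

This proves the first assertion of Theorem B, and part 1.

Call a field *$R$-accessible* if it equals $u+\rho$, where $\rho$ is any rigid field and $u$ is a locally uniform limit of fields $u_i\in V$ with $\|u_i\|_V\le R$. By Riemann sums, an average of copies $\gamma_*w$ against a compactly supported probability measure is $\|w\|_V$-accessible.

**Lemma 5.2.** *The time-one map $\Psi$ of an $R$-accessible field satisfies $M(\Psi)\le C(R)$.*

*Proof.* By Lemma 5.1, $\sigma(u_i)$ and $\sigma(u)$ are at most $CR$. Let $\gamma_t$ be the flow of $\rho$, which consists of isometries. Let $\Psi_t$ be the flow of $u+\rho$. Then $\gamma_{-t}\circ\Psi_t$ is the flow of the time-dependent field $(\gamma_{-t})_*u$.

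This field is the locally uniform limit of the step functions $(\gamma_{-\lfloor it\rfloor/i})_*u_i$. Their flows converge locally uniformly by (2.7). Lower semicontinuity and invariance under isometries give $\|f\circ\Psi\|_X\le C_0^{\lceil R\rceil}\|f\|_X$. Apply Proposition 3.2. ∎

**Proof of Theorem B, part 2.** Let $\|w\|_V\le1$, and put $w_\delta=w*\varphi_\delta$. This field is $1$-accessible. Since $Z(w)\le C$,
$$\operatorname{osc}_N(w_\delta;x,r)\le C\min(r,\delta^{-N}r^{N+1}).$$
So $Q=[w_\delta]_s$ is finite. By lower semicontinuity, it suffices to bound $Q$ independently of $\delta$. We may assume $Q\ge1$.

Let $m$ be the largest integer strictly below $s$, so $1\le m\le N$. Choose $s'\in(m,s)$ with $2s'-1>s$. Set
$$\vartheta=\frac{s'-1}{s-1}\in(0,1),\qquad u=\varepsilon Q^{-\vartheta}w_\delta,$$
where $\varepsilon>0$ is a small constant fixed below. Then $Z(u)\le C\varepsilon$ and $\min\{Z(u)r,[u]_sr^s\}\le C\varepsilon r^{s'}$.

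Summing the last estimate in (4.4) over dyadic $r\le1$ shows that $u-u^{(1)}$ has $C^{m,s'-m}$ norm at most $C\varepsilon$. The symmetric gradient of $u^{(1)}$, and its derivatives of orders $2,\dots,m+1$, are also at most $C\varepsilon$. Hence there is a rigid field $\rho$ with
$$\|u-\rho\|_{C^{m,s'-m}(B(0,2))}\le C\varepsilon .$$

Let $P$ be the Taylor polynomial of $u-\rho$ at $0$ of degree $m$. Put $h=u-\rho-\chi_{-2}P$. The field $\chi_{-2}P$ lies in a bounded subset of a fixed finite-dimensional subspace of $V$. So $h$ is $C$-accessible. On $B(0,2)$,
$$|h(y)|\le C\varepsilon|y|^{s'},\qquad|\nabla h(y)|\le C\varepsilon|y|^{s'-1}.$$
Fix $\varepsilon$ so small that the flow $\Psi_t$ of $h$ satisfies $|\Psi_t(y)|\le2|y|$ for $|y|<1$ and $0\le t\le1$. Then
$$|\Psi_1(y)-y-h(y)|\le C|y|^{2s'-1}.$$

On $B(0,1)$, the difference $u-h$ is a polynomial of degree at most $N$. Therefore
$$\operatorname{osc}_N(u;0,r)\le\operatorname{osc}_N(\Psi_1;0,r)+Cr^{2s'-1}\qquad(r\le1).$$
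For $r\ge1$ we have $\operatorname{osc}_N(u;0,r)\le Cr$. By Lemma 5.2, $\|r_j^{-s}\operatorname{osc}_N(u;0,r_j)\|_{\ell^q}\le C$.

By translation, the same bound holds at every centre. Thus $\varepsilon Q^{1-\vartheta}=[u]_s\le C$, and $Q\le C$. ∎

## 6. Necessity at the critical index

Now let $s=1$. Lemma 5.2 controls the oscillations of flow maps, and we must recover those of the field. The difficulty is that motion along the local affine part of a field can average out its oscillations, and this affine part changes with the scale.

We proceed in three steps. First we control the changes of the rotational part, by averaging over a torus of rotations. We then subtract the rotations and control the changes of the whole affine part. Finally we subtract the affine parts and recover what remains.

In this section all oscillations are centred at $0$. Write $\beta_j(f)=\beta_j(f;0)$ and
$$d_j(f)=r_j^{-1}\|P_{0,r_{j+1}}f-P_{0,r_j}f\|_{\infty,B_j}.$$
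Both are seminorms that vanish on affine maps. By (2.1), $d_j\le C\beta_j$.

### 6.1 Recovering a small field from its flow

**Lemma 6.1.** *Let $0<\varepsilon\le1/4$. Suppose $\sigma(u)\le\varepsilon$, and $|u|\le\varepsilon r_j$ on $B_{j-1}$. Then the time-one map $\Psi$ of $u$ satisfies*
$$d_j(u)\le C\beta_j(\Psi)+C\varepsilon\,\beta_{j-1}(u), \tag{6.1}$$
$$\beta_j(u)\le\beta_j(\Psi)+C\varepsilon\log(1/\varepsilon)\,r_j^{-1}\|u\|_{p,B_{j-1}}. \tag{6.2}$$

*Proof.* By scaling, take $j=0$. Let $\Psi_t$ be the flow. For $|y|<1+\varepsilon$ and $|t|\le1$, the trajectory stays in $B_{-1}$ and $|\Psi_t(y)-y|\le\varepsilon$. Since $\Psi_t$ is $e^\varepsilon$-bi-Lipschitz, $J_t=|\det\nabla\Psi_t|$ satisfies $|J_t-1|\le C\varepsilon$ almost everywhere.

*Proof of (6.1).* Put $h=u-P_{0,2}u$ and $A=A_{0,2}u$, so $|A|\le C\varepsilon$. Variation of constants gives
$$\Psi=(\text{an affine map})+\int_0^1e^{(1-t)A}\,h\circ\Psi_t\,dt .$$
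Each coefficient of $P_{0,1/2}f-P_{0,1}f$ has the form $\int f\eta$, where $\eta\in C_c^\infty(B_0)$ is fixed and annihilates affine functions. Changing variables,
$$\Big|\int(h\circ\Psi_t-h)\,\eta\Big|=\Big|\int h\,\big((\eta\circ\Psi_{-t})J_{-t}-\eta\big)\Big|\le C\varepsilon\|h\|_{1,B_{-1}}.$$
Since $\int h\eta=\int u\eta$, it follows that $d_0(\Psi-u)\le C\varepsilon\beta_{-1}(u)$. This gives (6.1).

*Proof of (6.2).* Fix $y\in B_0$ and put $a=|u(y)|\le\varepsilon$. If $a=0$, then $\Psi(y)=y$. Assume $a>0$.

The identity $\Psi_{t+\delta}(y)-\Psi_t(y)=\Psi_t(\Psi_\delta(y))-\Psi_t(y)$ shows that $|u(\Psi_t(y))|\le e^\varepsilon a$ for $0\le t\le1$. Hence $|\Psi_t(y)-y|\le2a$. Apply (2.3) with $b=2a$ and $R=a/\varepsilon\le1$:
$$|u(\Psi_t(y))-u(y)|\le C\varepsilon\log(1/\varepsilon)\,a+C\varepsilon R\,|A_{y,R}u| .$$

Let $G$ be the Hardy–Littlewood maximal function of $|u|^{1/2}\mathbf 1_{B_{-1}}$. Quasinorms on the space of affine maps are equivalent. Together with (2.2), this gives
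$$R|A_{y,R}u|\le C\Big(\frac1{|B(y,R)|}\int_{B(y,R)}|P_{y,R}u|^{1/2}\Big)^2\le CG(y)^2+C\varepsilon R .$$
Also $\varepsilon R=a\le G(y)^2$. Integrating in $t$, we obtain
$$|\Psi(y)-y-u(y)|\le C\varepsilon\log(1/\varepsilon)\,G(y)^2 .$$
The maximal theorem in $L^{2p}$ gives $\|G^2\|_{p,B_0}\le C\|u\|_{p,B_{-1}}$ for all $1\le p\le\infty$. This proves (6.2). ∎

### 6.2 An estimate on a window of scales

Assume $\mathcal C\hookrightarrow V$. A *window* is a finite integer interval $I=[k,m]$ with a weight $W$, of one of the following types:

- **(a)** $q>1$, $k\ge2$, $m=2k$ and $W=k^{1/q'}$.
- **(b)** $q=1$, $I$ is arbitrary and $W=1$.
- **(c)** $q>1$, $m\le0$ and $W=1$. We allow this type only when $\mathfrak V\hookrightarrow V$.

For a sequence $(a_j)$, write $\langle a_j\rangle=W\|a_j\|_{\ell^q(j\in I)}$. For every map $\Psi$ we have $\langle\beta_j(\Psi)\rangle\le M(\Psi)$.

**Proposition 6.2.** *There is a constant $Q_0$, independent of the window, with the following property. If $\|w\|_V\le1$, $Q=\langle\beta_j(w)\rangle$ and $W\beta_{k-1}(w)\le2Q$, then $Q\le Q_0$.*

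*Proof.* The number $Q$ is finite, and we may assume it is large. All constants below are independent of $Q$, $w$ and the window. Put
$$\lambda=Q^{-2/3},\qquad u=\lambda\,(w-w(0)),\qquad\Omega_j=\operatorname{Skew}A_{0,r_j}u .$$
Then $u$ is $1$-accessible, $u(0)=0$, and
$$\sigma(u)\le C\lambda,\qquad W\|\beta_j(u)\|_{\ell^q([k-1,m])}\le3\lambda Q,\qquad\lambda^2Q\log(1/\lambda)\le C. \tag{6.3}$$
We will apply Lemma 6.1 with $\varepsilon=C\lambda$, which is at most $1/4$ when $Q$ is large.

**Step 1: the rotations.** Let $\mathbb T$ be the group of independent rotations in the coordinate planes $(1,2),(3,4),\dots$, with its Haar probability measure. Put $\bar u=\int_{\mathbb T}\gamma_*u\,d\gamma$. This field is $1$-accessible and $\mathbb T$-invariant. It satisfies
$$\bar u(0)=0,\qquad\sigma(\bar u)\le C\lambda,\qquad\beta_j(\bar u)\le\beta_j(u).$$
Let $\bar\Psi$ be its time-one map. By Lemma 5.2, $M(\bar\Psi)\le C$.

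Since $\varphi$ is radial,
$$\bar\Omega_j:=\operatorname{Skew}A_{0,r_j}\bar u=\int_{\mathbb T}\gamma\,\Omega_j\gamma^{-1}d\gamma .$$
This matrix consists of the diagonal $2\times2$ blocks of $\Omega_j$. In particular $e^{t\bar\Omega_j}\in\mathbb T$. By $\mathbb T$-invariance, the time-one map of the field $\bar u(y)-\bar\Omega_jy$ is exactly $e^{-\bar\Omega_j}\bar\Psi$, which has the same oscillations as $\bar\Psi$.

By (2.5), the field $\bar u(y)-\bar\Omega_jy$ is at most $C\lambda r_j$ on $B_{j-1}$. So (6.1) gives
$$|(\Omega_{j+1}-\Omega_j)_{12}|\le Cd_j(\bar u)\le C\beta_j(\bar\Psi)+C\lambda\beta_{j-1}(u).$$
Other pairings of the coordinates handle the other entries. Using (6.3), we conclude that
$$\langle|\Omega_{j+1}-\Omega_j|\rangle\le C+C\lambda^2Q\le C. \tag{6.4}$$

**A gluing construction.** We will use two families of affine maps: $\ell_j(y)=\Omega_jy$, and $\ell_j=P_{0,r_j}u$. By (2.2), (2.4) and (2.5), both satisfy
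$$\sigma(\ell_j)\le C\lambda,\qquad|u-\ell_j|\le C\lambda r_j\ \text{ on }B_{j-1}. \tag{6.5}$$
For either family, put
$$\delta_j=r_j^{-1}\|\ell_{j+1}-\ell_j\|_{\infty,B_j},\qquad z=\sum_{j=k}^{m-1}\chi_j(\ell_{j+1}-\ell_j),\qquad h=u-\ell_k-z .$$
Then $\delta_j\le C\lambda$, and
$$\ell_k+z=\begin{cases}\ell_k&\text{outside }B_k,\\ \ell_j+\chi_j(\ell_{j+1}-\ell_j)&\text{on }B_j\setminus B_{j+1},\quad k\le j<m,\\ \ell_m&\text{on }B_m.\end{cases} \tag{6.6}$$
From (6.5) and (6.6) we get $\sigma(z)+\sigma(h)\le C\lambda$, and $|h|\le C\lambda r_j$ on $B_{j-1}$ for every $j\in I$. Thus Lemma 6.1 applies to the single field $h$ at all scales $j\in I$.

We claim that if $\langle\delta_j\rangle\le C$, then the time-one map $\Psi$ of $h$ satisfies
$$W[z]_1+\langle\beta_j(\Psi)\rangle\le C. \tag{6.7}$$
By (2.6),
$$\sup_x\beta_i(z;x)\le C\sum_{j\in I}2^{-|i-j|}\delta_j,\qquad\|\nabla z\|_\infty\le C\sum_{j\in I}\delta_j .$$
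Young's inequality gives $W[z]_1\le C$. Next we bound $\|z\|_V$ for each type of window.

- In type (a), Hölder's inequality gives $\sum_{j\in I}\delta_j\le C\langle\delta_j\rangle$. Also $i^{1/q'}\le CW(1+|i-j|)$ for $i\ge1$ and $j\in I$. Hence $\|z\|_{\mathcal C}\le C$.
- In type (b), $\|z\|_{\mathcal C}\le C\sum_{j\in I}\delta_j\le C$.
- In type (c), $\sup_x\beta_i(z;x)\le C2^{-i}$ for $i\ge1$. Hence $H(z)\le C$ and $\|z\|_{\mathfrak V}\le C$.

In every case $\|z\|_V\le C$. Moreover, $\ell_k$ is a rigid field plus a symmetric linear field of $\mathcal C$-seminorm at most $C\lambda$. So $h$ is $C$-accessible, and Lemma 5.2 proves (6.7).

**Step 2: the affine parts.** Use the construction with $\ell_j(y)=\Omega_jy$. By (6.4), the bound (6.7) holds. Applying (6.1) to $h$, we get for $j\in I$
$$d_j(u)\le d_j(h)+d_j(z)\le C\beta_j(\Psi)+C\lambda\big(\beta_{j-1}(u)+\beta_{j-1}(z)\big)+C\beta_j(z).$$
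By (6.3) and (6.7),
$$\langle d_j(u)\rangle\le C+C\lambda^2Q\le C. \tag{6.8}$$

**Step 3: the remainder.** Use the construction again, now with $\ell_j=P_{0,r_j}u$. Then $\delta_j=d_j(u)$. By (6.8), the bound (6.7) holds for the new $z$, $h$ and $\Psi$.

Decompose $B_{j-1}$ into the annuli $B_i\setminus B_{i+1}$ with $j-1\le i<m$, and the ball $B_m$. By (6.6) and (2.1),
$$r_j^{-1}\|h\|_{p,B_{j-1}}\le C\sum_{i=j-1}^m2^{j-i}\beta_i(u),\qquad j\in I .$$
Young's inequality and (6.3) give $\langle r_j^{-1}\|h\|_{p,B_{j-1}}\rangle\le C\lambda Q$.

Now use $\beta_j(u)\le\beta_j(h)+\beta_j(z)$ and apply (6.2) to $h$. With (6.7) and (6.3), this yields
$$Q^{1/3}=\lambda Q=\langle\beta_j(u)\rangle\le C+C\lambda^2Q\log(1/\lambda)\le C.\qquad∎$$

### 6.3 Proof of Theorem B, part 3

Let $\|w\|_V\le1$. By Lemmas 5.1 and 2.1, $Z(w)\le C$. By translation invariance, it suffices to prove uniform bounds at the centre $0$.

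For a window of type (b) or (c), either Proposition 6.2 applies or $Q<\beta_{k-1}(w)/2\le C$. So $Q\le C$ for all such windows. When $q=1$, let $I$ exhaust $\mathbb Z$. This gives $H(w)\le[w]_1\le C$, as required.

Now let $q>1$, and put $E_k=k^{1/q'}\|\beta_j(w)\|_{\ell^q([k,2k])}$. We have $E_1\le C$. If $k\ge2$ and $E_k>E_{k-1}$, then
$$k^{1/q'}\beta_{k-1}(w)\le2E_{k-1}\le2E_k,$$
so Proposition 6.2 gives $E_k\le Q_0$. By induction, $E_k\le\max(E_1,Q_0)$ for all $k$. Since $1/q'>0$,
$$k^{1/q'}\|\beta_j(w)\|_{\ell^q(j\ge k)}\le\sum_{i\ge0}2^{-i/q'}E_{2^ik}\le C .$$
Hence $H(w)\le C$.

If $q=\infty$, then $[w]_1=Z(w)\le C$. If $\mathfrak V\hookrightarrow V$, the windows of type (c) bound $\|\beta_j(w)\|_{\ell^q(j\le0)}$, and $H(w)$ bounds the remaining scales. So again $[w]_1\le C$. By homogeneity, this completes the proof of Theorem B. ∎

## 7. The improvement is strict

Let $s=1$ and $q>1$. Let $J\ne0$ be a skew-symmetric matrix, and put
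$$v(x)=\sum_{j\ge1}c_j\,\chi_j(x)\,Jx,\qquad|c_j|=1/j .$$
This field is continuous and compactly supported. It is divergence-free because $\chi$ is radial. Its symmetric gradient is $\sum_jc_j\operatorname{Sym}(Jx\otimes\nabla\chi_j)$. The terms live on disjoint annuli, so $\sigma(v)<\infty$.

By (2.6), $\sup_x\beta_i(v;x)$ is at most $C/i$ for $i\ge1$, and at most $C2^i$ for $i\le0$. Since $\|1/i\|_{\ell^q(i\ge k)}\le Ck^{-1/q'}$, we have $v\in\mathfrak V$.

**A non-Lipschitz field.** Take $c_j=1/j$. On the sphere $|x|=r_k$ we have $v(x)=\big(\sum_{j<k}1/j\big)Jx$, so $v$ is not Lipschitz at $0$. By Theorem A, it still transports $X$ without loss of regularity. In particular, it preserves the Zygmund class.

**A Lipschitz field outside $\mathcal C$.** Take $c_j=(-1)^j/j$. The partial sums of $\sum c_j$ are bounded, so $v$ is Lipschitz. Modulo linear maps, $v(r_jy)/(c_jr_j)$ converges uniformly on $B_0$ to
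$$\sum_{i\ge0}(-1)^i\chi_i(y)Jy .$$
This limit vanishes near $|y|=1$ and equals $Jy$ on $|y|=1/2$, so it is not affine. Hence $\beta_j(v;0)\ge c/j$ for large $j$, and
$$\sum_{j\ge1}j^{q-1}\beta_j(v;0)^q=\infty\qquad\text{for every }1<q<\infty .$$
Thus $v$ satisfies the hypotheses of Theorem A but not those of [4, Theorem 1.2].

## References

1. H. Bahouri, J.-Y. Chemin, R. Danchin, *Fourier Analysis and Nonlinear Partial Differential Equations*, Springer, 2011.
2. S. Campanato, Proprietà di una famiglia di spazi funzionali, *Ann. Scuola Norm. Sup. Pisa* 18 (1964), 137–160.
3. I. Capuzzo Dolcetta, B. Perthame, On some analogy between different approaches to first order PDE's with nonsmooth coefficients, *Adv. Math. Sci. Appl.* 6 (1996), 689–703.
4. D. Chae, J. Wolf, Transport equation in generalized Campanato spaces, *Rev. Mat. Iberoam.* 39 (2023), 1725–1770; arXiv:1904.08215.
5. A. Clop, R. Jiang, J. Mateu, J. Orobitg, A note on transport equation in quasiconformally invariant spaces, arXiv:1512.03650.
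6. R. Danchin, Estimates in Besov spaces for transport and transport-diffusion equations with almost Lipschitz coefficients, *Rev. Mat. Iberoam.* 21 (2005), 863–888.
7. R. J. DiPerna, P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, *Invent. Math.* 98 (1989), 511–547.
8. L. Liu, J. Xiao, A sharp capacity gauge solution to the open problem of quasisymmetric composition on $\mathcal Q_\alpha(\mathbb R^n)$, arXiv:2608.27915.
9. B. Muckenhoupt, Hardy's inequality with weights, *Studia Math.* 44 (1972), 31–38.
10. H. M. Reimann, Ordinary differential equations and quasiconformal mappings, *Invent. Math.* 33 (1976), 247–270.
11. Q. Zhang, K. Yan, Transport equation theory in the Triebel–Lizorkin spaces and its applications to the ideal fluid flows, arXiv:2601.10071.
12. Q. Zhang, K. Yan, Commutator estimates and their applications to the transport-type equations, arXiv:2605.05654.
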